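\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\St}{\mathrm{St}}
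\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\dig}{dig}

\begin{document}

\title[Lifting Drinfeld eigenforms]{Lifting Drinfeld eigenforms of arbitrary rank to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hecke eigenvalues of every cuspidal Drinfeld eigenform for $\GL_r(\FF_q[\theta])$, of any rank, weight and type, lift to those of an eigenform in characteristic zero. The lifted forms take values in Witt vectors and obey the main theorems of classical Hecke theory. The Fourier coefficients of an eigenform are explicit determinants in its eigenvalues, multiplicity one holds, and the Hecke operators are self-adjoint for a non-degenerate Petersson product. In characteristic $p$, we deduce perfect Hecke invariant pairings on the graded pieces of a canonical filtration of the space of cusp forms.
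\end{abstract}
\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$. Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q(\!(1/\theta)\!)$, with $|\theta|=q$, and let $\CC$ be a completed algebraic closure of $K_\infty$. We write $A_+$ for the set of monic polynomials, and $\fp$ always denotes an irreducible element of $A_+$. Let $r\geq2$, $G=\GL_r$ and $\Gamma=G(A)$. For $k\geq0$ and $m\in\ZZ/(q-1)\ZZ$, let $\cS^m_{k+r}$ be the space of Drinfeld cusp forms for $\Gamma$ of weight $k+r$ and type $m$. (There are no cusp forms of weight less than $r$.) This space carries commuting Hecke operators $T_1(\fp),\dots,T_r(\fp)$, recalled in \S2.1.

The Hecke theory of these forms goes back to Goss \cite{Gos80} and Gekeler \cite{Gek88} for $r=2$, and it has lacked three basic features of the classical theory. First, the coefficients of a $u$-expansion are indexed by integers and the Hecke operators by polynomials, so the coefficients of an eigenform are not its eigenvalues. Armana \cite{Arm11} expressed certain coefficients through eigenvalues. Petrov \cite{Pet13} studied eigenforms with an \textit{$A$-expansion}, an expansion indexed by $A_+$ from which the eigenvalues can be read off, but these eigenvalues are necessarily powers of $\fp$. Second, the classical proof of multiplicity one breaks down, and Gekeler asked whether an eigenform is determined by its weight and eigenvalues. Third, there has been no Petersson product; see \cite{BV19} for the effect of this on the theory of newforms.

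Forms of arbitrary rank were developed by Basson, Breuer and Pink \cite{BBP}. Gezmi\c{s} and \"Ulkem \cite{GU} constructed an infinite family of cuspidal eigenforms in every rank as determinants of twisted Eisenstein series. Their motivation was to extend Petrov's expansions to higher rank, and they expected such an extension to involve determinants.

One weight has long been better understood. For congruence subgroups, forms of rank two and weight two are closely tied to reductions modulo $p$ of automorphic forms in characteristic zero \cite{GR96}. For other weights in rank two, Reversat \cite{Rev} described the spaces of forms by function spaces in characteristic zero. To our knowledge, no lifting theorem for eigenforms of general weight has been proved, even for $r=2$. There is an evident obstacle. The weight $k+r$ corresponds to the $k$-th symmetric power representation of $\Gamma$. For $k>0$ this has no lift of finite rank, because an infinite elementary abelian $p$-subgroup of $\Gamma$ acts faithfully on it.

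In this paper we use a canonical lift of infinite rank instead, and we prove that each system of eigenvalues occupies only a part of finite rank in the resulting space of forms. Let $\WW$ be the ring of Witt vectors of $\CC$, with its $p$-adic topology, and let $[\,\cdot\,]$ denote Teichm\"uller representatives. Put
\[
\mathcal{E}=\{\kappa\in\ZZ[1/p]_{\geq0}^r\mid \kappa_1+\dots+\kappa_r=k\},\qquad
V=\Big\{\sum_{\kappa\in\mathcal{E}}v_\kappa[\zz]^\kappa\ \Big|\ v_\kappa\in\WW,\ v_\kappa\to0\Big\},
\]
where $[\zz]^\kappa=[z_1]^{\kappa_1}\cdots[z_r]^{\kappa_r}$. This is the part of degree $k$ in the Witt vectors of a perfected polynomial ring, so $G(K_\infty)$ acts on it (\S3.1). Let $U\subset G$ be the upper unitriangular group. Let $\St$ be the Steinberg module of $G(K_\infty)$, realized on the locally constant, compactly supported functions $U(K_\infty)\to\ZZ$ (\S2.2). A \textit{lifted form} of weight $k+r$ and type $m$ is a $\Gamma$-invariant $\WW$-linear map
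\[
\Phi:\St\otimes V\to\WW .
\]
The lifted forms make up a torsion-free $\WW$-module $\tS$ with an action of the operators $T_i(\fp)$. We use the same name for elements of $\tS\otimes_\WW E$, where $E$ always denotes a finite extension of $\WW[1/p]$ containing a primitive $p$-th root of unity $\zeta$.

A lifted form gives a bounded measure $\mu_\Phi(s)=\Phi(s\otimes[z_r]^k)$ on $U(K_\infty)$, invariant under $U(A)$. Define $\psi(\sum x_i\theta^i)=\zeta^{\mathrm{Tr}_{\FF_q/\FF_p}(x_{-1})}$. The \textit{Fourier coefficients} of $\Phi$ are
\[
c_{\ba}(\Phi)=\int_{U(A)\backslash U(K_\infty)}\psi(a_1u_{12}+\dots+a_{r-1}u_{r-1,r})\,d\mu_\Phi(u),\qquad \ba\in A_+^{r-1}.
\]
We write $\one=(1,\dots,1)$. Given $\ba$ and $\fp$, let $\nu$ be the partition with $\nu_j=\mathrm{ord}_\fp(a_j\cdots a_{r-1})$, and let $\nu'$ be its conjugate. Put $e_0(\fp)=1$ and $e_i(\fp)=|\fp|^{i(i-1)/2}T_i(\fp)$ for $1\leq i\leq r$, and put $e_i(\fp)=0$ for all other $i$. We set
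\begin{equation}\label{E:Ta}
T(\ba)=\prod_\fp|\fp|^{-\sum_j(j-1)\nu_j}\det\big(e_{\nu'_i-i+j}(\fp)\big)_{1\leq i,j\leq\nu_1}.
\end{equation}
Finally, an \textit{eigensystem} is a $\WW$-algebra homomorphism $\chi$ from the polynomial ring $\WW[T_i(\fp)]_{i,\fp}$ to $\CC$. The following theorem collects Theorems \ref{T:str}, \ref{T:Fourier} and \ref{T:Pet}.

\begin{theorem}\label{T:main}
Let $q$, $r$, $k$ and $m$ be arbitrary.
\begin{itemize}
\item[(i)] There is a Hecke equivariant surjection $\tS\to\cS^m_{k+r}$. Moreover $\tS=\prod_\chi\tS_\chi$, where $\tS_\chi$ is a Hecke stable free $\WW$-module of finite rank whose reduction contains no eigensystem other than $\chi$. For every eigenform $f\in\cS^m_{k+r}$ there is a lifted eigenform, over some $E$, whose eigenvalues are integral and reduce to those of $f$.
\item[(ii)] A lifted form $\Phi$ is determined by its Fourier coefficients, and
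\[
c_\ba(\Phi)=c_\one(T(\ba)\Phi).
\]
In particular, an eigenform has $c_\one(\Phi)\neq0$, and $c_\ba(\Phi)/c_\one(\Phi)$ is obtained by substituting its eigenvalues in \eqref{E:Ta}.
\item[(iii)] Two eigenforms in $\tS\otimes E$ with the same eigenvalues are proportional.
\item[(iv)] There is a symmetric bilinear form $\tS\times\tS\to\WW$ for which every $T_i(\fp)$ is self-adjoint and which is non-degenerate on every $\tS_\chi\otimes E$. Each $\tS_\chi\otimes E$ is free of rank one over the algebra generated by the Hecke operators acting on it.
\end{itemize}
\end{theorem}

Thus every cuspidal eigensystem has, after lifting, an expansion indexed by monic polynomials, with determinants of eigenvalues as coefficients. The Petersson product also has a consequence for the Drinfeld modular forms themselves.

\begin{corollary}\label{C:main}
The space $\cS^m_{k+r}$ has a canonical Hecke stable filtration such that each graded piece carries a perfect bilinear form for which all the $T_i(\fp)$ are self-adjoint.
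\end{corollary}

The proof runs as follows. In \S2 we identify cusp forms with invariant functionals on the Steinberg module by taking residues. The finiteness in part (i) is proved in \S3. We filter $V/pV$ by the sum of the base $p$ digits of the exponents. On each graded piece, an eigenvalue of $T_{r-1}(\fp)$ is a power of $\fp$ times a product of few ring homomorphisms evaluated at $\fp$. For a fixed eigensystem this is possible in only finitely many pieces. In \S4.1 we adapt the arguments of Shalika \cite{Sha74}, Piatetski-Shapiro \cite{PS79} and Shintani \cite{Shi76}. No cuspidality condition is imposed on lifted forms. Its role is played by the fact that an infinite pro-$p$ group has no non-zero bounded $p$-adic Haar measure. In \S4.2 we show that the usual Petersson sum over the chambers of the building converges $p$-adically, and we prove non-degeneracy by reduction modulo $\theta$.

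\begin{remark}
(i) For $r=2$, formula \eqref{E:Ta} says that $T(a)$ is multiplicative and that
\[
\sum_{n\geq0}T(\fp^n)X^n=\big(1-T_1(\fp)X+|\fp|[\fp]^kX^2\big)^{-1}.
\]
The quadratic term disappears modulo $p$. As an illustration, the measure $\sum_{d\in A_+}[d]^k\sum_{b\bmod d}\delta_{b/d}$ on $K_\infty/A$ has the coefficients $c_a=\sum_{d\mid a}|d|[d]^k$. Let $u$ be the usual parameter at infinity. Integrating $u(z-x)$ term by term against the reduction of this measure gives Petrov's series $\sum_dd^{k+1}u(dz)$.

(ii) As in the lemma of Deligne and Serre \cite[Lem.~6.11]{DS74}, it is the eigenvalues that always lift. An eigenform $f$ with eigensystem $\chi$ is the reduction of an element of $\tS_\chi$. That element is an eigenform if $\tS_\chi$ has rank one, but we do not assert this in general. Distinct lifted eigenforms could be congruent, so Theorem \ref{T:main} does not settle Gekeler's question in characteristic $p$. We also do not prove that the Hecke operators are diagonalizable.
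\end{remark}

\section{Preliminaries}

This section fixes our conventions and describes cusp forms by their residues.

\subsection{Drinfeld modular forms and Hecke operators}
Let $\widetilde\Omega$ be the set of column vectors $\zz\in\CC^r$ whose entries are linearly independent over $K_\infty$. We regard $f\in\cS^m_{k+r}$ as a rigid analytic function on $\widetilde\Omega$, homogeneous of degree $-k-r$, with $f(\gamma\zz)=\det(\gamma)^{-m}f(\zz)$ for $\gamma\in\Gamma$. Let $\sum_i\alpha_i(\zz)X^{q^i}$ be the exponential of the lattice $Az_1+\dots+Az_r$, and let $h$ be Gekeler's $h$-function. By \cite[\S\S16--17]{BBP}, the modular forms of all weights and types make up the polynomial ring $\CC[\alpha_1,\dots,\alpha_{r-1},h]$, and the cusp forms make up the ideal generated by $h$.

Let $\cP$ be the space of homogeneous polynomials of degree $k$ in $\zz$ over $\CC$. For $g\in G(K_\infty)$, let $\epsilon(g)\in\FF_q^\times$ be the leading coefficient of $\det g$. We define
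\[
(gf)(\zz)=\det(g)^{-1}\epsilon(g)^{1-m}f(g^{-1}\zz),\qquad (gP)(\zz)=\epsilon(g)^{m-1}P(g^{-1}\zz)\quad(P\in\cP).
\]
Then $\Gamma$ fixes $\cS^m_{k+r}$. On linear forms and on differential forms, $g$ acts by the substitution $\zz\mapsto g^{-1}\zz$ with no twist.

Let $\delta_i=\diag(\fp,\dots,\fp,1,\dots,1)$, with $i$ entries equal to $\fp$. On the $\Gamma$-invariants of any $G(K)$-module we have the commuting operators
\[
T_i(\fp)=\sum_{\beta\in\Gamma\delta_i\Gamma/\Gamma}\beta .
\]
They preserve $\cS^m_{k+r}$. The operator studied in \cite{GU} is $\fp^{r-1}T_{r-1}(\fp)$.

\subsection{The Steinberg module}
Consider the compact space of complete flags in the space of $K_\infty$-linear forms in $\zz$. The \textit{Steinberg module} $\St=\St_r$ is the group of locally constant $\ZZ$-valued functions on it, modulo the sum of the subgroups pulled back from spaces of incomplete flags. An ordered basis $\ell=(\ell_1,\dots,\ell_r)$ gives the flag $\mathcal{F}(\ell)$ of its initial segments. The map $u\mapsto u\mathcal{F}(\zz)$ identifies $U(K_\infty)$ with the open cell, and extension by zero is an isomorphism
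\begin{equation}\label{E:cell}
C_c^\infty(U(K_\infty),\ZZ)\cong\St
\end{equation}
(\cite[\S3]{BS76}; see also \cite{Ly15}). Each basis $\ell$ defines a functional on $\St$ by
\[
\partial_\ell(s)=\sum_{w\in S_r}\mathrm{sgn}(w)\,s\big(\mathcal{F}(\ell_{w(1)},\dots,\ell_{w(r)})\big).
\]
Under \eqref{E:cell}, $\partial_{u\zz}$ is evaluation at $u$, so these functionals separate points.

Let $\fm=\theta^{-1}\FF_q[\![1/\theta]\!]$, and let $s_0\in\St$ be the characteristic function of $U(\fm)$. Its support consists of the flags congruent to $\mathcal{F}(\zz)$ modulo $\fm$. Put $G^0=\{g\in G(K_\infty)\mid|\det g|=1\}$. The conjugates of $U(\fm)$ by diagonal elements of $G^0$ form a neighborhood basis of $1$, so $G^0s_0$ spans $\St$.

Let $I\subset G^0$ be the group of integral matrices that are lower triangular modulo $\fm$. Let $\Gamma_1\subset\Gamma$ be the group of matrices that are upper unitriangular modulo $\theta$. Let $\Waff\subset G^0$ be the affine Weyl group, consisting of the monomial matrices whose non-zero entries are powers of $\theta$, with length function $l$. We use the following standard properties of the Birkhoff decomposition \cite[Ch.~6 and 8]{AB08}.
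\begin{itemize}
\item $G^0$ is the disjoint union of the sets $\Gamma_1wI$ for $w\in\Waff$.
\item The group $\Gamma(w)=\Gamma_1\cap wIw^{-1}$ has order $q^{l(w)}$ and is the product of its intersections with the root subgroups of $G$.
\item If $\tau$ is a simple reflection and $l(w\tau)<l(w)$, then $wI\tau I\subset\Gamma_1w\tau I$.
\end{itemize}

Choose radii $\rho_1<\dots<\rho_r<q\rho_1$ in $q^{\mathbb{Q}}$. For a non-zero linear form $\sum x_iz_i$ over $K_\infty$, a unique index $i$ maximizes $|x_i|\rho_i$. We call it the \textit{leading index} and denote it by $\ind(\sum x_iz_i)$. It does not depend on the radii and is preserved by $I$. By Gaussian elimination, a subspace of dimension $j$ has exactly $j$ leading indices. A flag lies in the support of $s_0$ exactly when, for every $j$, its $j$-th member has the leading indices $1,\dots,j$. In particular $I$ fixes $s_0$.

\begin{lemma}\label{L:St}
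\begin{itemize}
\item[(i)] The number $\partial_\ell(s_0)$ is the determinant of the matrix with entries $1$ at the positions $(j,\ind\ell_j)$ and $0$ elsewhere.
\item[(ii)] The $\ZZ[\Gamma_1]$-module $\St$ is free with basis $s_0$. For $w\in\Waff$ we have $ws_0=\pm\sum_{\gamma\in\Gamma(w)}\gamma s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) for bases of any subspace with leading indices $1,\dots,n$, by induction on $n$. The orderings ending in $\ell_j$ contribute $(-1)^{n-j}$ times the minor obtained by deleting row $j$ and column $n$. This is the induction hypothesis if the other forms span a space with leading indices $1,\dots,n-1$, and otherwise both quantities vanish. The sum is the determinant of the matrix with its last column replaced by a column of ones. Since every row has sum $1$, this is the asserted determinant.

Let $\varpi$ act by $z_i\mapsto z_{i+1}$ for $i<r$ and $z_r\mapsto\theta z_1$. It normalizes $I$ and permutes both the leading indices and the simple reflections cyclically. By (i), $\varpi s_0=\pm s_0$. If $\tau$ is a simple reflection in $S_r$, then $s_0+\sum_{g\in I\tau I/I}gs_0$ is pulled back from a space of incomplete flags, so it is zero in $\St$. Conjugating by $\varpi$ gives this relation for every simple reflection. Induction on $l(w)$ now shows that $ws_0\in\ZZ[\Gamma_1]s_0$, so $s_0$ generates $\St$.

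For $g\in G^0$, the basis $g\zz$ has distinct leading indices exactly when $g\in I\Waff$. By (i) and the Birkhoff decomposition, for $\gamma\in\Gamma_1$ the value $\partial_{\gamma\zz}(ws_0)$ is therefore $\partial_\zz(ws_0)=\pm1$ if $\gamma\in\Gamma(w)$, and $0$ otherwise. Taking $w=1$ shows that the functionals $\partial_{\gamma\zz}$ are dual to the elements $\gamma s_0$. Both assertions of (ii) follow.
\end{proof}

For a $G(K)$-module $L$ over $\WW$, put
\[
M(L)=(\St\otimes L)_\Gamma,\qquad H(L)=\Hom_\Gamma(\St,L).
\]
The index $[\Gamma:\Gamma_1]$ is prime to $p$. By Lemma \ref{L:St}(ii) and transfer, $M(L)$ and $H(L)$ are therefore direct summands of the $\WW$-module $L$, naturally in $L$. In particular, \textit{the functors $M$ and $H$ are exact}. We let $T_i(\fp)$ act on $M(L)$ by $\sum_\beta\beta^{-1}$, which is adjoint to its action on invariant functionals.

By Lemma \ref{L:St}(ii) and the Bruhat decomposition, the subgroup $\St^{\mathrm{fin}}=\ZZ[U(\FF_q)]s_0$ is stable under $G(\FF_q)$.

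Let $P_r=N\rtimes\GL_{r-1}$ be the group of matrices with last row $(0,\dots,0,1)$. We identify $N(K_\infty)$ with $K_\infty^{r-1}$. The flags whose hyperplane does not contain $z_r$ form a $P_r$-stable open set, which is the product of $N(K_\infty)$ and the flag space of $\GL_{r-1}$. Hence \eqref{E:cell} gives a $P_r(K_\infty)$-equivariant isomorphism
\begin{equation}\label{E:mir}
\St_r\cong C_c^\infty(K_\infty^{r-1},\ZZ)\otimes\St_{r-1}.
\end{equation}

\subsection{The residue map}
For $r=2$ the results of this subsection are due to Teitelbaum \cite{Tei91}. Residues in higher rank were studied by Schneider and Teitelbaum \cite{ST97} over $p$-adic fields. For $r=3$ they were studied by Gr\"af \cite{Gra21}; see \cite{BGK} for the conjectural isomorphism in that case. We need only the full modular group, for which we give a direct proof.

Let $\eta=F\,d\zz$, where $d\zz=dz_1\wedge\dots\wedge dz_r$ and $F$ is analytic on $\widetilde\Omega$ and homogeneous of degree $-r$. Let $\res\eta$ be the coefficient of $(z_1\cdots z_r)^{-1}$ in the Laurent expansion of $F$ on the torus $|z_i|=\rho_i$. Let $\Omega_0$ be the set of $\zz$ at which every non-zero $\FF_q$-linear form has absolute value $1$. For a basis $\ell$ and $n\in\ZZ^r$ with $\sum n_i=0$, put
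\[
\eta_{\ell,n}=\ell_1^{n_1}\cdots\ell_r^{n_r}\,d\log\ell_1\wedge\dots\wedge d\log\ell_r .
\]

\begin{lemma}\label{L:res}
There is a unique additive map $\partial_\eta:\St\to\CC$ such that $\partial_\eta(gs_0)=\res(g^{-1}\eta)$ for all $g\in G(K_\infty)$. For $\eta=\eta_{\ell,n}$ it equals $\partial_\ell$ if $n=0$, and $0$ otherwise. Moreover $|\res\eta|\leq\sup_{\Omega_0}|F|$.
\end{lemma}

\begin{proof}
The rational $F$ with poles on $K_\infty$-rational hyperplanes are dense \cite[\S1]{SS91}. Normalize each linear form so that its first non-zero coefficient is $1$. If two distinct forms $\ell,\ell'$ in a denominator begin with the same variable, apply
\begin{equation}\label{E:pf}
\frac{1}{\ell\ell'}=\frac1{(\ell-\ell')\ell'}-\frac1{(\ell-\ell')\ell}.
\end{equation}
The form $\ell-\ell'$ begins with a later variable, so this process terminates. Hence the $\eta_{\ell,n}$ span a dense subspace.

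On that subspace the Cartier operator $C$ satisfies $\res\eta=(\res C\eta)^p$. If $n\neq0$, some power of $C$ kills $\eta_{\ell,n}$, so $\res\eta_{\ell,n}=0$. Since $C$ fixes $\eta_{\ell,0}$, we have $\res\eta_{\ell,0}\in\FF_p$. On the torus, $d\log\ell_j$ differs from $d\log z_{\ind\ell_j}$ by a combination of the $d\log z_i$ with coefficients of norm less than $1$. Lemma \ref{L:St}(i) thus gives $\res\eta_{\ell,0}=\partial_\ell(s_0)$. Applying this to the bases $g^{-1}\ell$ proves the first two assertions for $\eta_{\ell,n}$. By density, every linear relation among the $gs_0$ is satisfied by the numbers $\res(g^{-1}\eta)$ for every $\eta$. This gives $\partial_\eta$.

It suffices to prove the inequality for rational $F$. The Laurent coefficients do not depend on the radii. Cauchy's estimate, with the radii tending to $1$, bounds $|\res\eta|$ by the Gauss norm of $F$, which equals $\sup_{\Omega_0}|F|$.
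\end{proof}

Define $(\Res f)(s\otimes P)=\partial_{fP\,d\zz}(s)$ for $P\in\cP$. The map $f\mapsto\Res f$ commutes with $G(K_\infty)$.

\begin{proposition}\label{P:res}
The map $\Res:\cS^m_{k+r}\to\Hom(M(\cP),\CC)$ is a Hecke equivariant isomorphism.
\end{proposition}

\begin{proof}
We use the $\CC$-algebra $R$ generated by the inverses of the non-zero $\FF_q$-linear forms (cf.\ \cite{PS14}). Let $\mathcal{I}\subset R$ be the ideal spanned by the fractions $1/(\ell_1\cdots\ell_n)$ in which the $\ell_j$ span all linear forms. Let $\mathcal{I}_{k+r}$ be its part of degree $-k-r$. By \eqref{E:pf}, this part is spanned by the translates under $u\in U(\FF_q)$ of the fractions $\prod z_i^{-\kappa_i-1}$, for $\kappa\in\mathcal{E}\cap\ZZ^r$. By Lemma \ref{L:res}, their residues form the basis dual to the elements $us_0\otimes u\zz^\kappa$. So $\Res$ gives an $\SL_r(\FF_q)$-equivariant isomorphism
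\begin{equation}\label{E:fin}
\mathcal{I}_{k+r}\cong\Hom(\St^{\mathrm{fin}}\otimes\cP,\CC),
\end{equation}
which is defined over $\FF_q$.

Write $X\prod_{\ell}(1-X/\ell)=\sum\bar\alpha_iX^{q^i}$, where $\ell$ runs over the non-zero $\FF_q$-linear forms. Let $\bar h=\prod\ell^{-1}$, with one $\ell$ from each line, so that $\bar\alpha_r=\pm\bar h^{q-1}$. By Dickson's theorem, $B=\CC[\bar\alpha_1,\dots,\bar\alpha_{r-1},\bar h]$ is a polynomial ring whose fraction field is the field of $\SL_r(\FF_q)$-invariants. Each $1/\ell$ is integral over $B$, so $R^{\SL_r(\FF_q)}=B$. The specialization $z_r\to\infty$ kills $\mathcal{I}$, which contains $\bar h$, and it leaves $\bar\alpha_1,\dots,\bar\alpha_{r-1}$ algebraically independent. Hence $\mathcal{I}^{\SL_r(\FF_q)}=\bar hB$. An invariant functional is determined by its restriction to $\St^{\mathrm{fin}}\otimes\cP$, so \eqref{E:fin} and \S2.1 give
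\[
\sum_m\dim M(\cP)\leq\dim(\bar hB\cap\mathcal{I}_{k+r})=\sum_m\dim\cS^m_{k+r}.
\]
It therefore suffices to prove injectivity for every $m$.

On $\Omega_0$ we have $|\sum a_iz_i|=\max|a_i|$ for $a_i\in K_\infty$. The product expansion of the exponential gives $\sup_{\Omega_0}|\alpha_i-\bar\alpha_i|<1$. Up to a constant, $h$ is the product, over the lines $\FF_q\ell$, of the Eisenstein series $\sum_{a\in A^r}(\ell+\theta\sum a_iz_i)^{-1}$; see \cite[\S2.2]{GU}. After rescaling $h$, we thus have $\sup_{\Omega_0}|h-\bar h|<1$. Write a non-zero cusp form $f$ as a polynomial in $\alpha_1,\dots,\alpha_{r-1},h$, scaled so that its largest coefficient has absolute value $1$. Reducing the coefficients to $\overline{\FF}_q$ gives a non-zero $\bar f\in\mathcal{I}_{k+r}$ with $\sup_{\Omega_0}|f-\bar f|<1$. By \eqref{E:fin}, some value $(\Res\bar f)(us_0\otimes u\zz^\kappa)$ lies in $\overline{\FF}_q^\times$. Since $u$ preserves $\Omega_0$, the inequality in Lemma \ref{L:res} shows that the corresponding value of $\Res f$ is non-zero.
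\end{proof}

\section{Lifted Drinfeld modular forms}

We now study the module $V$ and prove Theorem \ref{T:main}(i).

\subsection{The Teichm\"uller weight}
Let $\mathcal{R}=\CC[z_1^{1/p^\infty},\dots,z_r^{1/p^\infty}]$. Its ring of Witt vectors is the $p$-adic completion of $\WW[[z_1]^{1/p^\infty},\dots,[z_r]^{1/p^\infty}]$. The submodule $V$ consists of the Witt vectors $(F_0,F_1,\dots)$ with $F_i$ homogeneous of degree $kp^i$. We let $g\in G(K_\infty)$ act on $V$ by the map induced by $\zz\mapsto g^{-1}\zz$, multiplied by $[\epsilon(g)]^{m-1}$. Then $\oV=V/pV$ has the basis $(\zz^\kappa)_{\kappa\in\mathcal{E}}$ and contains $\cP$ as a submodule. The module $\oV$ appears in \cite{CW}, and Teichm\"uller lifts of line bundles on projective space are studied in \cite{DFL}. By definition,
\[
\tS=\Hom_\WW(M(V),\WW).
\]
Bounding the denominators of the exponents in $F_0,\dots,F_{n-1}$ shows that $V/p^nV$ is an increasing union of $G(K_\infty)$-stable submodules of finite length over $\WW$.

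For $x\in\ZZ[1/p]_{\geq0}$, let $\dig(x)$ be the sum of its base $p$ digits, and put $\dig(\kappa)=\sum_i\dig(\kappa_i)$. The number of carries in the addition $\kappa_1+\dots+\kappa_r=k$ is $(\dig(\kappa)-\dig(k))/(p-1)$. If $\kappa$ has exact denominator $p^n$, there are at least $n$ carries, because $k$ is an integer. Hence the span $\oV_D$ of the $\zz^\kappa$ with $\dig(\kappa)\leq D$ has finite dimension. It is stable under $G(K_\infty)$, since it is spanned by the products of degree $k$ of at most $D$ factors $z_i^{p^j}$, with $j\in\ZZ$. We put $L_D=\oV_D/\oV_{D-1}$.

Since $[x_1+\dots+x_r]=\lim_n(\sum_i[x_i]^{1/p^n})^{p^n}$, we have
\begin{equation}\label{E:kernel}
[z_1z_1'+\dots+z_rz_r']^k=\sum_{\kappa\in\mathcal{E}}b_\kappa[\zz]^\kappa[\zz']^\kappa,\qquad
b_\kappa=\lim_{n\to\infty}\frac{(kp^n)!}{\prod_i(\kappa_ip^n)!}\in\ZZ_p.
\end{equation}
By Kummer's theorem, the valuation of $b_\kappa$ is the number of carries. Thus $b_\kappa\neq0$ and $b_\kappa\to0$.

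\begin{lemma}\label{L:dense}
A bounded $\WW$-linear map $\lambda:V\to E$ that vanishes on $G(K)[z_r]^k$ is zero.
\end{lemma}

\begin{proof}
After choosing a basis of $E$ and scaling, we may assume that $\lambda$ has values in $\WW$. By \eqref{E:kernel}, the element $y=\sum b_\kappa\lambda([\zz]^\kappa)[\zz]^\kappa$ of $V$ vanishes at every non-zero point of $K^r$. If $y\neq0$, divide it by the largest possible power of $p$ and reduce. This gives a non-zero element of $\mathcal{R}$ vanishing on $K^r\setminus\{0\}$, which is impossible. So $y=0$, and hence $\lambda=0$.
\end{proof}

\subsection{Eigenvalues on the graded pieces}
In rank two, the eigenvalues are known to be governed by Hecke characters \cite{Boc15}. What matters in the next statement is the bound on the number of factors.

\begin{proposition}\label{P:prod}
Suppose that $\chi$ occurs in $M(L_D)$. Then there are $\kappa\in\mathcal{E}$, an integer $e$ with
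\[
0\leq e\leq\dig(\kappa_r)-D/r,
\]
and ring homomorphisms $\iota_1,\dots,\iota_e:A\to\CC$, such that
\[
\chi(T_{r-1}(\fp))=\fp^{k-\kappa_r}\iota_1(\fp)\cdots\iota_e(\fp)\qquad\text{whenever }\deg\fp>D.
\]
\end{proposition}

\begin{proof}
Let $\varphi\neq0$ be a $\Gamma$-invariant functional on $\St\otimes L_D$ that is an eigenvector with eigensystem $\chi$. All exponents below satisfy $\dig(\kappa)=D$, and we put $d(\kappa)=D-\dig(\kappa_r)$. For $b\in K_\infty^{r-1}$, let $n(b)$ be the corresponding element of $N(K_\infty)$. It sends $z_i^{p^j}$ to $z_i^{p^j}-b_i^{p^j}z_r^{p^j}$ for $i<r$. Therefore, in $L_D$,
\begin{equation}\label{E:unip}
n(b)\zz^\kappa=\zz^\kappa+\sum_{d(\kappa')<d(\kappa)}Q_{\kappa'}(b)\,\zz^{\kappa'},
\end{equation}
where $Q_{\kappa'}$ is a sum of products of exactly $d(\kappa)-d(\kappa')$ additive functions of $b$.

\textbf{Step 1: a non-zero value with $d$ small.}
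By Lemma \ref{L:St}(ii), $\varphi(s_0\otimes\zz^\kappa)\neq0$ for some $\kappa$. Apply a permutation matrix that moves an entry of $\kappa$ with largest digit sum to the last place. As $\St^{\mathrm{fin}}$ is stable under permutations, we find $u\in U(\FF_q)$ and $\kappa'$ with $\varphi(us_0\otimes\zz^{\kappa'})\neq0$ and $d(\kappa')\leq D-D/r$. Write $u=n(b)u'$ with $u'\in\GL_{r-1}(\FF_q)$, and let $\mathcal{D}=\fm^{\oplus(r-1)}$. Under \eqref{E:mir} we have $u's_0=1_{\mathcal{D}}\otimes s'$ for some $s'\in\St_{r-1}$. Invariance under $n(b)$ and \eqref{E:unip} give an exponent $\kappa^0$ with
\[
\varphi(1_{\mathcal{D}}\otimes s'\otimes\zz^{\kappa^0})\neq0,\qquad d(\kappa^0)\leq D-D/r .
\]

\textbf{Step 2: test functions.}
The group $N(K_\infty)$ acts on locally constant functions $F:K_\infty^{r-1}\to L_D$ by $(n(b)F)(x)=n(b)F(x-b)$. Suppose that $F$ and a functional $\varphi'$ on $\St\otimes L_D$ are both fixed by $N(A)$. Then
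\[
J_{\varphi'}(F)=\varphi'(1_{\mathcal{D}}F\otimes s')
\]
does not change when $\mathcal{D}$ is replaced by another compact open fundamental domain for $A^{r-1}$. Write $x=\lfloor x\rfloor+\{x\}$ with $\lfloor x\rfloor\in A^{r-1}$ and $\{x\}\in\mathcal{D}$. Both parts are additive in $x$. Let $\mathcal{L}$ be the space of locally constant additive maps $(K_\infty/A)^{r-1}\to\CC$. We consider the functions
\begin{equation}\label{E:test}
F(x)=\lambda_1(x)\cdots\lambda_e(x)\,n(\lfloor x\rfloor)\zz^\kappa,\qquad\lambda_j\in\mathcal{L},\quad e+d(\kappa)=d(\kappa^0).
\end{equation}
By Step 1, $J_\varphi$ is non-zero on one of them. Among those on which it is non-zero, choose one with $d(\kappa)$ minimal, and fix its $e$ and $\kappa$. Then $e\leq\dig(\kappa_r)-D/r$, and $\mathcal{B}(\lambda_1,\dots,\lambda_e)=J_\varphi(F)$ is a non-zero multilinear form on $\mathcal{L}$.

\textbf{Step 3: the Hecke operator.}
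Let $\deg\fp>D$ and $\delta=\delta_{r-1}$. The cosets $\beta\Gamma\subset\Gamma\delta\Gamma$ correspond to the lines $\beta A^r/\fp A^r$ in $(A/\fp)^r$.

Suppose first that the line is spanned by $(y,0)$ with $y\in A^{r-1}$. Then $n(b)$ stabilizes $\beta A^r$ for all $b$ in $\Lambda=A^{r-1}+\fp^{-1}Ay$, and so it fixes $\beta\varphi$. Hence $J_{\beta\varphi}(F)$ vanishes if $\sum_{b\in\Lambda/A^{r-1}}n(b)F$ does. Now
\[
(n(b)F)(x)=\prod_j\big(\lambda_j(x)-\lambda_j(b)\big)\cdot n(\lfloor x\rfloor)\,n(\{b\})\zz^\kappa .
\]
By \eqref{E:unip}, this is a polynomial of degree at most $D$ on the $\FF_p$-vector space $\Lambda/A^{r-1}$, whose dimension exceeds $D$. Every monomial omits a variable, so the sum over $b$ is zero.

The remaining cosets are the $n(b)\delta\Gamma$ with $b\in A^{r-1}/\fp A^{r-1}$. The translates of $\mathcal{D}$ by these $b$ form a fundamental domain for $\fp A^{r-1}$, and $\delta$ acts trivially on $\St_{r-1}$. So these cosets together contribute $J_\varphi(F')$, where
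\[
F'(x)=\delta^{-1}F(\fp x)=\prod_j\lambda_j(\fp x)\cdot n(\lfloor x\rfloor)\,\delta^{-1}n(\lfloor\fp\{x\}\rfloor)\zz^\kappa .
\]
The map $x\mapsto\lfloor\fp\{x\}\rfloor$ is additive, locally constant and periodic under $A^{r-1}$. Expand by \eqref{E:unip} and use $\delta^{-1}\zz^{\kappa'}=\fp^{k-\kappa'_r}\zz^{\kappa'}$. Every term except the first is a combination of functions \eqref{E:test} with a smaller value of $d$, and is killed by $J_\varphi$. Writing $\lambda\fp$ for $x\mapsto\lambda(\fp x)$, we obtain
\begin{equation}\label{E:eig}
\chi(T_{r-1}(\fp))\,\mathcal{B}(\lambda_1,\dots,\lambda_e)=\fp^{k-\kappa_r}\mathcal{B}(\lambda_1\fp,\dots,\lambda_e\fp).
\end{equation}

\textbf{Step 4: conclusion.}
The space $\mathcal{L}^{\otimes e}$ is a module over the finitely generated $\CC$-algebra $\CC\otimes_{\FF_p}A^{\otimes_{\FF_p}e}$. Consider the ideal generated by the elements
\[
\chi(T_{r-1}(\fp))\otimes1-\fp^{k-\kappa_r}\otimes\fp^{\otimes e},\qquad\deg\fp>D.
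\]
By \eqref{E:eig}, it annihilates the non-zero functional $\mathcal{B}$, so it is a proper ideal. By the Nullstellensatz it is killed by a $\CC$-algebra homomorphism to $\CC$. This homomorphism provides $\iota_1,\dots,\iota_e$.
\end{proof}

For a ring homomorphism $\iota:A\to\CC$, put $\omega(\iota)=p^i$ if $\iota$ is the map $y\mapsto y^{p^i}$ for some $i\in\ZZ$, and put $\omega(\iota)=0$ otherwise.

\begin{lemma}\label{L:mass}
Suppose that a function of $\fp$ equals $\fp^x\prod_j\iota_j(\fp)$ for almost all $\fp$, where $x\in\ZZ[1/p]$. Then $x+\sum_j\omega(\iota_j)$ depends only on the function.
\end{lemma}

\begin{proof}
Compare two such expressions. Choose $\fn\in A_+$ that is divisible by the exceptional primes and is killed by each non-injective homomorphism that occurs. Group the injective homomorphisms into orbits under Frobenius, with representatives $\jmath_1=\mathrm{id},\jmath_2,\dots,\jmath_t$. Raise the quotient of the two expressions to the power $(q-1)p^c$, with $c$ large. By multiplicativity we get integers $n_i$ with
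\[
\prod_i\jmath_i(y)^{n_i}=1\qquad\text{for all }y\equiv1\bmod\fn .
\]
Here $n_1$ is $(q-1)p^c$ times the difference of the two numbers to be compared. The homomorphisms $\jmath_i^{p^j}$ are pairwise distinct, and hence linearly independent. So no non-zero additive polynomial vanishes on the subgroup $(\jmath_1,\dots,\jmath_t)(\fn A)$ of $\CC^t$. By Artin's theorem \cite[Ch.~VI, \S12]{Lan02}, this subgroup is Zariski dense. Therefore all the $n_i$ vanish.
\end{proof}

\subsection{The structure of the space of lifted forms}
The \textit{reduction} of $\Phi\in\tS$ is the cusp form whose residue is the restriction of $\Phi\bmod p$ to $\St\otimes\cP$. It exists by Proposition \ref{P:res}, and reduction commutes with the Hecke operators.

\begin{theorem}\label{T:str}
For each $\chi$, the generalized eigenspace $M(\oV)_\chi$ has finite dimension. We have $\tS=\prod_\chi\tS_\chi$, where $\tS_\chi$ is a Hecke stable free $\WW$-module and $\tS_\chi/p\tS_\chi$ is dual to $M(\oV)_\chi$. Reduction is surjective. Every eigensystem in $\cS^m_{k+r}$ is the reduction of the system of eigenvalues of a lifted eigenform.
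\end{theorem}

\begin{proof}
Since $M$ is exact, the first assertion says that $\chi$ occurs in only finitely many $M(L_D)$. Suppose that it occurs in $M(L_D)$, and take $\kappa$, $e$ and the $\iota_j$ from Proposition \ref{P:prod}. By Lemma \ref{L:mass}, the number
\[
x=\kappa_r-\sum_{j=1}^e\omega(\iota_j)\in\ZZ[1/p]
\]
depends only on $\chi$ and $k$. Choose $c\geq0$ with $p^cx\in\ZZ$. In the positions below $p^{-c}$, the digits of $\kappa_r$ agree with those of $\sum_j\omega(\iota_j)$, so their sum is at most $e$. The remaining digits have sum at most $kp^c$, because $\kappa_r\leq k$. Therefore
\[
\dig(\kappa_r)\leq e+kp^c\leq\dig(\kappa_r)-D/r+kp^c .
\]
This gives $D\leq rkp^c$, as required.

The module $M(V)/p^n=M(V/p^nV)$ is a direct summand of a free $\WW/p^n$-module. It is also a union of Hecke stable submodules of finite length, so it is the direct sum of its localizations at the eigensystems. The localization at $\chi$ is projective, hence free, of rank $\dim M(\oV)_\chi$. Its inverse limit $M_\chi$ over $n$ is free of the same rank over $\WW$, and
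\[
\tS=\varprojlim_n\Hom(M(V)/p^n,\WW/p^n)=\prod_\chi\tS_\chi,\qquad\tS_\chi=\Hom(M_\chi,\WW).
\]
This module surjects onto the dual of $M(\oV)$, and hence onto the dual of its subspace $M(\cP)$. In particular, $\tS_\chi\neq0$ if $\chi$ occurs in $\cS^m_{k+r}$. The Hecke operators generate a finite local $\WW$-algebra on $\tS_\chi$. So they have a common eigenvector over some $E$, and its eigenvalues are integral and reduce to $\chi$.
\end{proof}

\section{Hecke operators on lifted Drinfeld modular forms}

It remains to prove parts (ii)--(iv) of Theorem \ref{T:main} and Corollary \ref{C:main}. The group $G(K)$ acts on bounded functionals on $\St\otimes V$. Each translate $g\Phi$ of a lifted form is fixed by a congruence subgroup of $\Gamma$.

\subsection{Fourier coefficients and multiplicity one}
For $n\geq1$, let $\mathcal{M}_n$ be the space of additive maps $\mu:\St_n\to E$ that have bounded image and are fixed by a congruence subgroup of $P_n(A)$. The group $P_n(K)$ acts on it. For an upper unitriangular matrix $u$, put $\psi(u)=\psi(\sum_iu_{i,i+1})$. With $U$ now denoting the unitriangular group of $\GL_n$, define
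\[
\cW(\mu)=\frac1{[U(A):\Lambda]}\int_{\Lambda\backslash U(K_\infty)}\psi(u)\,d\mu(u),
\]
where $\Lambda\subset U(A)$ is any congruence subgroup fixing $\mu$. This does not depend on $\Lambda$. Since $U(K_\infty)$ is unimodular, $\cW(u\mu)=\psi(u)\cW(\mu)$ for $u\in U(K)$.

\begin{proposition}\label{P:generic}
If $\mu\in\mathcal{M}_n$ is non-zero, then $\cW(g\mu)\neq0$ for some $g\in P_n(K)$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\St_1=\ZZ$ and $\cW(\mu)=\mu(1)$. Let $n\geq2$, and use \eqref{E:mir}. For a row vector $\xi\in K^{n-1}$ and $s'\in\St_{n-1}$, put
\[
\mu_\xi(s')=|\fn|^{1-n}\mu\big(\psi(\xi x)1_{\fn\mathcal{D}}(x)\otimes s'\big),\qquad\mathcal{D}=\fm^{\oplus(n-1)}.
\]
Here $\fn\in A_+$ is any element such that $\fn\xi\in A^{n-1}$ and $N(\fn A)$ fixes $\mu$. The result does not depend on $\fn$. A single $\fn$ serves for all $s'$, so $\mu_\xi$ is bounded.

Suppose that $\mu_\xi=0$ for all $\xi\neq0$. For each $s'$, the measure $\mu(\,\cdot\otimes s')$ on $(K_\infty/\fn A)^{n-1}$ then kills every non-trivial character, so it is translation invariant. Its value on a coset of an open subgroup is thus an arbitrarily large power of $p$ times another of its values. By boundedness it is zero. This contradicts $\mu\neq0$, so $\mu_\xi\neq0$ for some $\xi\neq0$.

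For $g\in\GL_{n-1}(K)$, a change of variables gives
\begin{equation}\label{E:xi}
(g\mu)_\xi=|\det g|^{-1}g(\mu_{\xi g}).
\end{equation}
We may therefore assume that $\mu_{\xi_0}\neq0$ for $\xi_0=(0,\dots,0,1)$. The stabilizer of $\xi_0$ is $P_{n-1}$, so $\mu_{\xi_0}\in\mathcal{M}_{n-1}$. Integrating over $N$ first gives $\cW(\mu')=\cW(\mu'_{\xi_0})$ for every $\mu'\in\mathcal{M}_n$. By \eqref{E:xi}, it follows that $\cW(g\mu)=|\det g|^{-1}\cW(g\mu_{\xi_0})$ for $g\in P_{n-1}(K)$. We conclude by induction.
\end{proof}

\begin{theorem}\label{T:Fourier}
For $\Phi\in\tS\otimes E$ we have $c_\ba(\Phi)=c_\one(T(\ba)\Phi)$. If all the $c_\ba(\Phi)$ vanish, then $\Phi=0$. Consequently an eigenform has $c_\one(\Phi)\neq0$, and it is determined up to a scalar by its eigenvalues.
\end{theorem}

\begin{proof}
Put $W_\Phi(g)=\cW(\mu_{g\Phi})$ for $g\in G(K)$. For $g'\in P_r(K)$ we have $\mu_{g'g\Phi}=[\epsilon(g')]^{1-m}g'\mu_{g\Phi}$. In particular,
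\[
W_\Phi(ug\gamma)=\psi(u)W_\Phi(g)\qquad(u\in U(K),\ \gamma\in\Gamma).
\]
Every double coset in $U(K)\backslash G(K)/\Gamma$ contains a diagonal matrix $t$ whose entries have leading coefficient $1$. Call $t$ \textit{dominant} if $t_i/t_{i+1}\in A$ for all $i$. If $t$ is not dominant, then $\psi(tut^{-1})\neq1$ for some $u\in U(A)$, and so $W_\Phi(t)=0$. Let $t(\ba)$ be the diagonal matrix with entries $t_j=a_j\cdots a_{r-1}$ and $t_r=1$. It acts on $U(K_\infty)$ by conjugation. Taking $\Lambda=t(\ba)U(A)t(\ba)^{-1}$ in the definition of $\cW$ gives
\begin{equation}\label{E:cW}
c_\ba(\Phi)=\prod_j|t_j|^{r+1-2j}\cdot W_\Phi(t(\ba)).
\end{equation}

Suppose that all the $c_\ba(\Phi)$ vanish. The center acts on $\Phi$ by scalars, so $W_\Phi=0$ on $G(K)$. Proposition \ref{P:generic} then gives $\mu_{g\Phi}=0$ for every $g\in G(K)$. Thus $\Phi$ vanishes on $\St\otimes G(K)[z_r]^k$, and $\Phi=0$ by Lemma \ref{L:dense}.

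The formula follows from Shintani's computation \cite{Shi76}, which we repeat to fix the normalization. For $J\subset\{1,\dots,r\}$, let $\fp^J$ be the diagonal matrix with entry $\fp$ at the places in $J$ and $1$ elsewhere. The set $\Gamma\delta_i\Gamma/\Gamma$ has the representatives $u\fp^J$, where $|J|=i$ and $u\in U(A)$. Here $u_{jl}$ runs modulo $\fp$ for $j\in J$, $l\notin J$, $j<l$, and the other entries above the diagonal are zero. The number of such pairs $(j,l)$ is $\sum_{j\in J}(r-j)-i(i-1)/2$. Put $Y_\Phi(t)=\prod_j|t_j|^{r-j}\cdot W_\Phi(t)$. For dominant $t$ we obtain
\[
Y_{e_i(\fp)\Phi}(t)=\sum_{|J|=i}Y_\Phi(t\fp^J),
\]
where the non-dominant terms are zero.

For dominant $t$ with entries in $A_+$, let $\mathbf{s}_t$ be the product over $\fp$ of the Schur polynomials in $r$ variables of shape $(\mathrm{ord}_\fp t_j)_j$, written in terms of the elementary symmetric polynomials $e_i(\fp)$. The $\mathbf{s}_t$ form a basis of the polynomial ring in the $e_i(\fp)$. Extend $\mathbf{s}_t\mapsto Y_\Phi(t)$ to a linear functional $y_\Phi$ on this ring. By Pieri's rule, the last display says that $y_{e_i(\fp)\Phi}(\mathbf{s})=y_\Phi(e_i(\fp)\mathbf{s})$ for all $\mathbf{s}$. Hence
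\[
Y_\Phi(t)=y_{\mathbf{s}_t\Phi}(1)=c_\one(\mathbf{s}_t\Phi).
\]
With \eqref{E:cW} and the dual Jacobi--Trudi identity, this gives $c_\ba(\Phi)=c_\one(T(\ba)\Phi)$. It follows that $c_\one$ is injective on each simultaneous eigenspace.
\end{proof}

\begin{remark}
For $r=2$, the measure can be written down from the eigenvalues. Define $c_a$ by the same integral for all $a\in A$. Invariance under $\diag(\FF_q^\times,1)$ expresses the $c_a$ with $a\neq0$ through those with $a$ monic. Fourier inversion gives
\[
\mu_\Phi(x+\theta^{-n}\fm)=q^{-n}\sum_{\deg a<n}c_a\,\psi(-ax).
\]
Boundedness forces $c_0=-\lim_n\sum_{a\neq0,\ \deg a<n}c_a$. For $\Phi\in\tS$, the reduction of $\mu_\Phi$ is Teitelbaum's boundary measure of the reduction of $\Phi$.
\end{remark}

\subsection{The Petersson product}
Let $\mathcal{C}=G^0/I$ be the set of chambers of the building. For $\sigma=gI$, put $s_\sigma=gs_0$. The whole group $G(K_\infty)$ acts on $\mathcal{C}$, and $gs_\sigma=\pm s_{g\sigma}$ because $\varpi s_0=\pm s_0$. For a finite group $B$, let $\Sigma_B$ be the sum of its elements in the group ring.

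Let $\Phi:\St\otimes V\to\WW$ be invariant, and let $\phi:\St\to V$ be equivariant, under a congruence subgroup $\Delta\subset\Gamma_1$. We define
\begin{equation}\label{E:pair}
(\Phi,\phi)=\frac1{[\Gamma_1:\Delta]}\sum_{\sigma\in\Delta\backslash\mathcal{C}}\frac{\Phi(s_\sigma\otimes\phi(s_\sigma))}{|\Delta_\sigma|},
\end{equation}
where $\Delta_\sigma$ is the stabilizer of $\sigma$.

\begin{lemma}\label{L:pair}
\begin{itemize}
\item[(i)] The series \eqref{E:pair} converges $p$-adically. Its sum does not depend on $\Delta$, and $(g\Phi,g\phi)=(\Phi,\phi)$ for $g\in G(K)$.
\item[(ii)] The series $\Xi=\sum_{w\in\Waff}\Sigma_{\Gamma(w)}$ converges pointwise on $V$ and is bijective on $\oV$. If $\Delta=\Gamma_1$, then $(\Phi,\phi)=\Phi(s_0\otimes\Xi\phi(s_0))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V'\subset V/p^nV$ be a $G(K)$-stable submodule of finite length $c$ over $\WW$. A root subgroup of $G(K)$ is commutative of exponent $p$, so it acts trivially on the quotients of some composition series of $V'$. If $B$ is a subgroup of it of order $p^{c'}$, then $\Sigma_B$ is a product of $c'$ sums over groups of order $p$, and each factor lowers the series by one step. So $\Sigma_B$ kills $V'$ when $c'\geq c$. Now $\Delta_\sigma$ has index at most $[\Gamma_1:\Delta]$ in a conjugate of some $\Gamma(w)$, and $l(w)\to\infty$ as $\sigma$ runs through $\Delta\backslash\mathcal{C}$. By the description of $\Gamma(w)$ in \S2.2, the group $\Delta_\sigma$ contains a conjugate of such a $B$ for almost all $\sigma$. Hence $\Sigma_{\Delta_\sigma}$ kills $V'$ for almost all $\sigma$.

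Since $\St$ is free over $\ZZ[\Delta_\sigma]$, we can write $s_\sigma=\Sigma_{\Delta_\sigma}s'$. The term of the sum in \eqref{E:pair} indexed by $\sigma$ then equals
\begin{equation}\label{E:term}
\Phi\big(s'\otimes\Sigma_{\Delta_\sigma}\phi(s')\big).
\end{equation}
As $\St$ is finitely generated over $\ZZ[\Delta]$, the image of $\phi$ modulo $p^n$ lies in a single $V'$. This proves convergence. Independence of $\Delta$ follows from the orbit--stabilizer formula. Given $g\in G(K)$, choose $\Delta$ with $g\Delta g^{-1}\subset\Gamma_1$. These two subgroups have the same index in the lattice $\Gamma_1\subset G^0$, because conjugation by $g$ preserves Haar measure. This proves (i).

The same argument gives the convergence of $\Xi$. The formula in (ii) follows from \eqref{E:term} and Lemma \ref{L:St}(ii). On $\oV_D$, the elements of $\Gamma_1$ act by matrices over $\FF_q[\theta^{1/p^\infty}]$. After the specialization $\theta=0$, they act through the $p$-group $U(\FF_q)$, and so they are simultaneously unitriangular. For $w\neq1$, the sum $\Sigma_{\Gamma(w)}$ then becomes strictly triangular. Thus $\det(\Xi\,|\,\oV_D)$ specializes to $1$, and it is non-zero.
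\end{proof}

Define $\Theta:H(V)\to M(V)$ by $\Theta\phi=s_0\otimes\Xi\phi(s_0)$, so that $(\Phi,\phi)=\Phi(\Theta\phi)$ for $\Phi\in\tS$. Let $T_i'(\fp)$ be the operator on $H(V)$ attached to $\Gamma\delta_i^{-1}\Gamma$.

\begin{lemma}\label{L:Theta}
We have $\Theta T_i'(\fp)=T_i(\fp)\Theta$, and $\Theta$ is injective modulo $p$.
\end{lemma}

\begin{proof}
The two double cosets contain the same number $c$ of cosets. By Lemma \ref{L:pair}(i),
\[
(T_i(\fp)\Phi,\phi)=c\,(\delta_i\Phi,\phi)=c\,(\Phi,\delta_i^{-1}\phi)=(\Phi,T'_i(\fp)\phi).
\]
The elements of $\tS$ separate the points of $M(V)$, so the first assertion follows. If $\phi\not\equiv0\bmod p$, then $\Xi\phi(s_0)\not\equiv0\bmod p$. By Lemma \ref{L:St}(ii), there is a $\Gamma_1$-invariant $\Phi$ for which $(\Phi,\phi)$ is a unit. The average of $\Phi$ over $\Gamma/\Gamma_1$ lies in $\tS$ and has the same pairing with $\phi$. Hence $\Theta\phi\not\equiv0\bmod p$.
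\end{proof}

Write $g^*$ for the inverse transpose of $g$. Taking orthogonal complements of flags, for the bilinear form that makes $z_1,\dots,z_r$ orthonormal, gives an involution $s\mapsto s^*$ of $\St$ with $(gs)^*=g^*s^*$. We have $s_0^*=w_0s_0$, where $w_0$ is the longest permutation. So $s_\sigma^*=s_{\sigma^*}$ for the involution $gI\mapsto g^*w_0I$ of $\mathcal{C}$. For a functional $\Psi:\St\otimes V\to\WW$, define
\[
\Psi^\flat:\St\to V,\qquad\Psi^\flat(s)=\sum_{\kappa\in\mathcal{E}}b_\kappa\,\Psi(s^*\otimes[\zz]^\kappa)\,[\zz]^\kappa .
\]
The series converges since $b_\kappa\to0$, and $\Psi\mapsto\Psi^\flat$ is injective since $b_\kappa\neq0$. The kernel \eqref{E:kernel} is fixed by $g\otimes g^*$, so $(g\Psi)^\flat=g^*\Psi^\flat$. The \textit{Petersson product} of $\Phi,\Psi\in\tS$ is
\[
\langle\Phi,\Psi\rangle=(\Phi,\Psi^\flat)=\Phi(\Theta\Psi^\flat)\in\WW .
\]

\begin{theorem}\label{T:Pet}
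The Petersson product is symmetric, and the $T_i(\fp)$ are self-adjoint for it. It is non-degenerate on $\tS_\chi\otimes E$. This space is free of rank one over the $E$-algebra generated by the Hecke operators acting on it.
\end{theorem}

\begin{proof}
In \eqref{E:pair}, take for $\Delta$ the principal congruence subgroup of level $\theta$, which is stable under $*$. The term indexed by $\sigma$ is
\[
|\Delta_\sigma|^{-1}\sum_\kappa b_\kappa\,\Phi(s_\sigma\otimes[\zz]^\kappa)\,\Psi(s_{\sigma^*}\otimes[\zz]^\kappa).
\]
Replacing $\sigma$ by $\sigma^*$ proves symmetry. Next, $(T_i(\fp)\Psi)^\flat=T_i'(\fp)\Psi^\flat$. By Lemma \ref{L:Theta}, the map $\Psi\mapsto\Theta\Psi^\flat$ is therefore Hecke equivariant and injective. Equivariance gives self-adjointness. It also shows, on reducing modulo each $p^n$, that $\tS_\chi$ is mapped into $M_\chi$. As $M_\chi$ is dual to $\tS_\chi$, injectivity gives non-degeneracy.

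By Theorem \ref{T:Fourier}, the functional $c_\one$ generates the dual of $\tS_\chi\otimes E$ as a Hecke module. We have just shown that $\tS_\chi\otimes E$ is isomorphic to its dual. So it is a cyclic module, which is the last assertion.
\end{proof}

We finally return to characteristic $p$. The self-duality of the graded pieces used below is well known (cf.\ \cite{Dot85}). In rank two it also enters Hattori's work on slopes \cite{Hat}.

\begin{proof}[Proof of Corollary \ref{C:main}]
Put $\cP_D=\cP\cap\oV_D$. By Proposition \ref{P:res} and the exactness of $M$, the annihilators of the $M(\cP_D)$ form a Hecke stable filtration of $\cS^m_{k+r}$. Its graded pieces are the duals of the spaces $M(L)$, where $L=\cP_D/\cP_{D-1}$.

Let $\overline{S}_n$ be the part of degree $n$ of $\CC[\zz]/(z_1^p,\dots,z_r^p)$, and let $\overline{S}_n^{(j)}$ be its $j$-th twist by the $p$-power Frobenius. Expanding the exponents in base $p$ shows that multiplication induces an isomorphism
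\[
\epsilon^{m-1}\otimes\bigoplus_{(n_j)}\ \bigotimes_{j\geq0}\overline{S}_{n_j}^{(j)}\cong L,\qquad\text{where }\sum_jn_jp^j=k\text{ and }\sum_jn_j=D.
\]
The pairing $(F,F')\mapsto(F(\partial/\partial\zz)F')(0)$ is perfect on $\overline{S}_n$ and is invariant under $(g,g^*)$. So $L$ has a pairing with the same properties. Together with $s\mapsto s^*$, it gives an isomorphism $\Hom(M(L),\CC)\cong H(L)$ that carries $T_i(\fp)$ to $T_i'(\fp)$. In particular, exactness gives $\dim H(\cP_D)=\dim M(\cP_D)$ for every $D$.

The reduction of $\Theta$ maps $H(\cP_D)$ to $M(\cP_D)$. It is injective by Lemma \ref{L:Theta}, and hence bijective. It therefore induces an isomorphism $H(L)\cong M(L)$ that carries $T_i'(\fp)$ to $T_i(\fp)$. The composite is a Hecke equivariant isomorphism $\Hom(M(L),\CC)\cong M(L)$, which is the required pairing.
\end{proof}

\end{document}
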